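\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ee}{\mathbf{e}}
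\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\norm}[1]{\Bigl\Vert #1\Bigr\Vert}
\newcommand{\sq}[1]{\Bigl( #1\Bigr)^{1/2}}

\begin{document}

\title[Existence of greedy bases]{Existence of greedy bases in rearrangement invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Orlicz and Lorentz spaces on $[0,1]$ have a greedy basis. More generally, let $\XX$ be a separable rearrangement invariant space whose Haar system is not equivalent to a disjointly supported sequence in $\XX$. We prove that $\XX$ has a greedy basis if and only if its normalized Haar system is unconditional and has a democratic subsystem whose supports have infinite total length. As a consequence, $L_{p,q}$ has no greedy basis for $q\not=p$, and neither do $L_p\log L$, $L_p\log\log L$, and so on. On the other hand, $L_p\log^*L$ has a greedy basis, and so do suitable Orlicz spaces with any prescribed nontrivial Boyd indices. The proof rests on a localization theorem for arbitrary unconditional bases of $\XX$. We also construct greedy bases of the mixed-norm spaces $L_p(L_q)$, $1<p,q<\infty$, and of the Hardy space $H_1$ of the polydisc.
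\end{abstract}

\maketitle

\section*{Introduction}
\noindent A basis is greedy if keeping the $m$ largest coefficients of a vector gives, up to a constant, its best $m$-term approximation. Konyagin and Temlyakov \cite{KT} proved that the greedy bases of a Banach space are those that are unconditional and democratic, and Albiac, Ansorena, Bern\'a and Wojtaszczyk \cite{AABW} developed the theory in quasi-Banach spaces. This characterization tells us how to test a given basis. It does not tell us whether a given space has a basis that passes the test.

For sequence spaces much is known about this question. If $p\not=q$, the spaces $\ell_p\oplus\ell_q$ and $\ell_q(\ell_p)$ have no greedy basis \cite{EW,Sch,AABW}. In contrast, $(\oplus_n\ell_p^n)_q$ has one for $1\le p\le\infty$ and $1<q<\infty$, although its canonical basis is not greedy when $p\not=q$ \cite{DFOS}. So the behavior of the natural basis of a space can be misleading. We refer to \cite{AAT} for a survey of the subject.

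For rearrangement invariant function spaces the available results concern the natural bases. Temlyakov \cite{Te} showed that the Haar system is greedy in $L_p$ for $1<p<\infty$, and Wojtaszczyk \cite{Wo2006} showed that it is greedy in no other rearrangement invariant space. The lack of democracy of wavelet bases was quantified in \cite{GHM} for Orlicz spaces and in \cite{HMN} for Lorentz spaces. These theorems leave open whether an Orlicz or Lorentz space other than $L_p$ can have some other greedy basis. As far as we know, this was undecided even for $L_{p,q}$ and $L_p\log L$. In this paper we answer the question. Leaving aside the exceptional spaces of Definition~\ref{def:exc}, of which $L_2$ is the only one in the Orlicz and Lorentz scales, we prove the following.
\begin{quote}
\emph{A rearrangement invariant space on $[0,1]$ with an unconditional basis has a greedy basis if and only if there is a family $\AAA$ of dyadic intervals with $\sum_{I\in\AAA}|I|=\infty$ such that the normalized Haar functions indexed by $\AAA$ are democratic.}
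\end{quote}
For Orlicz and Lorentz spaces this condition can be read off the fundamental function. It fails for the usual perturbations of $L_p$, but it does not single out $L_p$. For instance, let $M(t)=t^p\ell(t)^p$ for large $t$, where $1<p<\infty$, $\ell$ is increasing, and $\ell(t^2)\approx\ell(t)$. Then the Orlicz space $L_M$ has a greedy basis if and only if
\[
\liminf_{k\to\infty}\frac{\ell(2^k)}{\ell(k)}<\infty.
\]

The article is organized as follows. Section~\ref{sec:prelim} gathers the background. In Section~\ref{sec:long} we prove the sufficiency of the condition. The point is that the democracy of a Haar subsystem depends only on how many intervals of each length it contains, so the intervals can be moved until the subsystem spans a copy of the whole space. Here we build on Temlyakov's proof of the democracy of the Haar system \cite{Te} and on the work of Gamlen and Gaudet \cite{GG}.

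Section~\ref{sec:loc} is the core of the paper. We show that every unconditional basis contains many vectors which, together with their coordinate functionals, are large on a set of a single size, as Haar functions are. The use of square functions and of a dichotomy with disjoint sequences comes from Johnson, Maurey, Schechtman and Tzafriri \cite{JMST} and Kalton \cite{Ka}. Their results compare function space structures, whereas democracy requires information on individual basis vectors. The closest result of the latter kind that we know of is due to Ansorena and Bello \cite{AB}, who extract subbases equivalent to disjoint sequences. We need subbases whose supports have infinite total measure, and we obtain them with the aid of a random selection of coefficients.

Section~\ref{sec:main} contains the main theorem. It also shows that the Lebesgue constants of any unconditional basis can be matched by a basis equivalent to a Haar subsystem. In Section~\ref{sec:OL} we make the criterion explicit for Orlicz and Lorentz spaces, including the nonlocally convex Lorentz spaces. Section~\ref{sec:examples} is devoted to examples. There we also construct greedy bases of $L_p(L_q)$ and of $H_1$ of the polydisc, by a separation of scales in the spirit of \cite{DFOS}. We close with two open problems.

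\section{Preliminaries on bases and function spaces}\label{sec:prelim}

\subsection{General notation}
Scalars may be real or complex. We write $\alpha\lesssim\beta$ if $\alpha\le C\beta$ for a constant $C$ that depends only on the spaces and systems under consideration, and $\alpha\approx\beta$ if $\alpha\lesssim\beta\lesssim\alpha$. The symbol $\simeq$ stands for isomorphism, $[\,\cdot\,]$ for closed linear span, $|E|$ for Lebesgue measure or cardinality, and $\EE$ for expectation. Throughout, the letter $\xi$ denotes independent random signs.

Given a semi-normalized unconditional basic sequence $\BB=(\xx_n)$ we put
\[
\mu_m[\BB]=\sup\left\{ \frac{\Vert\sum_{n\in A}\xx_n\Vert}{\Vert\sum_{n\in B}\xx_n\Vert}\colon 1\le |A|=|B|\le m\right\},\quad m\in\NN,
\]
and we say that $\BB$ is \emph{democratic} if $\sup_m\mu_m[\BB]<\infty$. A basis of a quasi-Banach space is greedy if and only if it is unconditional and democratic \cite{KT,AABW}. More generally, for an unconditional basis, $\mu_m[\BB]$ is equivalent to the Lebesgue constant, that is, to the worst ratio between the error of the greedy algorithm and the best error with the same number of terms, up to $m$ terms \cite{Wo2000}. Normalizing $\BB$ changes $\mu_m[\BB]$ by a bounded factor.

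\subsection{Rearrangement invariant spaces}
Our reference is \cite[Chapter~2]{LT2}. By an \emph{r.i.\ space} we mean a separable rearrangement invariant Banach function space $\XX$ on $[0,1]$ with $\Vert 1\Vert_\XX=1$. Its dual is the associate space $\XX'$ under the pairing $\langle f,g\rangle=\int fg$. The norms of $\XX$ and $\XX'$ dominate the $L_1$-norm, and conditional expectations are contractive on both spaces. The fundamental functions of $\XX$ and $\XX'$ are
\[
\varphi(t)=\Vert\chi_{[0,t]}\Vert_\XX,\qquad \varphi_*(t)=t/\varphi(t).
\]
Both are non-decreasing, so $\varphi(t/2)\ge\varphi(t)/2$ and $\varphi_*(t/2)\ge\varphi_*(t)/2$. For $\lambda\ge1$ the dilation $f\mapsto f(\cdot/\lambda)$ has norm at most $\lambda$ on $\XX$. We write $f^*$ for the non-increasing rearrangement of a function $f$.

Let $\DD_k$ be the set of dyadic subintervals of $[0,1)$ of length $2^{-k}$, and let $\DD=\cup_{k\ge0}\DD_k$. The \emph{Haar system} consists of the constant function $1$ and the Haar functions $h_I$, $I\in\DD$, normalized by $|h_I|=\chi_I$. The Rademacher functions are $r_k=\sum_{I\in\DD_k}h_I$.

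We call $\XX$ \emph{regular} if its Boyd indices satisfy $1<p_\XX\le q_\XX<\infty$. We will use the following facts from \cite[Sections 2.b--2.d]{LT2}.
\begin{itemize}
\item[(R1)] $\XX$ has an unconditional basis if and only if it is regular, and this holds if and only if the Haar system is an unconditional basis of $\XX$.
\item[(R2)] If $\XX$ is regular, then for finite Haar expansions, the constant term included, we have
$\Vert\sum c_Ih_I\Vert\approx\Vert(\sum|c_Ih_I|^2)^{1/2}\Vert$ both in $\XX$ and in $\XX'$.
\item[(R3)] If $\XX$ is regular, there is $r\in\NN$ such that $L_{2r}$ is continuously contained in $\XX$ and in $\XX'$, and there is $\alpha>0$ such that $\varphi(\lambda t)\lesssim\lambda^\alpha\varphi(t)$ for $0<\lambda,t\le1$.
\end{itemize}
Put $s_k=1/\varphi(2^{-k})$. If $\XX$ is regular, (R3) gives
\begin{equation}\label{eq:geom}
s_k\lesssim 2^{-\alpha i}s_{k+i},\quad k,i\ge0.
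\end{equation}
For $\AAA\subseteq\DD$ we denote the corresponding normalized Haar subsystem by
\[
\HH_\AAA=(\tilde h_I)_{I\in\AAA},\qquad \tilde h_I=h_I/\varphi(|I|).
\]

\begin{definition}\label{def:exc}
An r.i.\ space $\XX$ is \emph{exceptional} if its Haar system is equivalent to a sequence of disjointly supported functions in $\XX$.
\end{definition}
This is the alternative that appears in the theorems of \cite{JMST,Ka} on uniqueness of rearrangement invariant structure. Of course, $L_2$ is exceptional.

\subsection{Square functions of unconditional bases}
The following estimates are standard.

\begin{lemma}\label{lem:square}
Let $(\xx_n)$ be an unconditional basis of an r.i.\ space $\XX$ with coordinate functionals $(\xx_n^*)$. For finite families of scalars $(c_n)$ and of functions $(f_n)$ in $\XX$,
\begin{align}
\norm{\sq{\sum|c_n\xx_n|^2}}_\XX&\lesssim\norm{\sum c_n\xx_n}_\XX,\label{eq:S1}\\
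\norm{\sum\Bigl(\int|f_n\xx_n^*|\Bigr)\xx_n}_\XX&\lesssim\norm{\sq{\sum|f_n|^2}}_\XX.\label{eq:S2}
\end{align}
The same holds after interchanging $(\XX,\xx_n)$ with $(\XX',\xx_n^*)$.
\end{lemma}

\begin{proof}
By Khintchine's inequality, $(\sum|c_n\xx_n|^2)^{1/2}\lesssim\EE|\sum\xi_nc_n\xx_n|$ pointwise. Taking norms gives \eqref{eq:S1}, and its version for $\XX'$ follows in the same way. If $g\in\XX'$, then
\[
\sum|\langle\xx_n,g\rangle|\int|f_n\xx_n^*|
\le\norm{\sq{\sum|f_n|^2}}_\XX\norm{\sq{\sum|\langle\xx_n,g\rangle\xx_n^*|^2}}_{\XX'}.
\]
The last factor is $\lesssim\Vert\sum\langle\xx_n,g\rangle\xx_n^*\Vert_{\XX'}\lesssim\Vert g\Vert_{\XX'}$. This proves \eqref{eq:S2}. For its version in $\XX'$ we test against $g\in\XX$.
\end{proof}

\section{Long subsystems of the Haar system}\label{sec:long}
\noindent A family of measurable subsets of $[0,1]$ is \emph{stratified} if the measure of each set is of the form $2^{-k}$, and sets of the same measure are pairwise disjoint. Every subfamily of $\DD$ is stratified. A family of sets is \emph{long} if the sum of their measures is infinite.

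\begin{lemma}\label{lem:position}
Let $\XX$ be a regular r.i.\ space. Let $(E_n)$ be a finite stratified family with $m_k$ sets of measure $2^{-k}$ for each $k$. Then
\[
\norm{\sq{\sum_n\frac{\chi_{E_n}}{\varphi(|E_n|)^2}}}_\XX\approx\norm{\max_k s_k\chi_{[0,m_k2^{-k})}}_\XX.
\]
\end{lemma}

\begin{proof}
Let $D_k$ be the union of the sets of measure $2^{-k}$, and put $G=\max_ks_k\chi_{[0,|D_k|)}$. By \eqref{eq:geom}, the function on the left is pointwise equivalent to $F=\max_ks_k\chi_{D_k}$. Clearly $F^*\ge G$.

Conversely, suppose that $F^*(t)>0$, and let $k$ be the least index with $s_k\ge F^*(t)$. Then $t<\sum_{i\ge0}|D_{k+i}|$. Put $\lambda_i=(i+1)(i+2)$. Since $\sum_{i\ge0}1/\lambda_i=1$, there is $i$ with $|D_{k+i}|>t/\lambda_i$, and so $G(t/\lambda_i)\ge s_{k+i}\gtrsim2^{\alpha i}F^*(t)$. Hence
\[
\Vert F\Vert_\XX\lesssim\sum_{i\ge0}2^{-\alpha i}\Vert G(\cdot/\lambda_i)\Vert_\XX
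\le\sum_{i\ge0}2^{-\alpha i}\lambda_i\Vert G\Vert_\XX\lesssim\Vert G\Vert_\XX.\qedhere
\]
\end{proof}

The scalar case of the next lemma is a known form of the Gamlen--Gaudet theorem (see \cite{GG} and \cite[Section 2.d]{LT2}). We include a proof that also covers the vector-valued case, which is needed in \S\ref{sec:mixed}.

Let $1<p<\infty$ and let $\YY$ be a UMD space with a normalized $1$-unconditional basis $(\ee_j)$. The UMD property and Maurey's version of Khintchine's inequality \cite[Theorem 1.d.6]{LT2} yield that the products of the Haar system with $(\ee_j)$ form an unconditional basis of $\VV=L_p(\YY)$, and
\begin{equation}\label{eq:vector}
\norm{\sum_{I,j}c_{I,j}\,h_I\otimes\ee_j}_\VV\approx\norm{\sum_j\sq{\sum_I|c_{I,j}h_I|^2}\otimes\ee_j}_\VV.
\end{equation}
The same holds in $\VV^*=L_{p'}(\YY^*)$. By (R2), these formulas also hold when $\VV$ is a regular r.i.\ space, if we agree that there is a single index $j$ and $\ee_j=1$.

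\begin{lemma}\label{lem:GG}
Let $\VV$ be a regular r.i.\ space or a space $L_p(\YY)$ as above. Suppose that, for each $j$, $\AAA_j\subseteq\DD$ contains infinitely many finite partitions of $[0,1)$, no two of which share an interval. Then $Z=[h_I\otimes\ee_j\colon I\in\AAA_j,\ j\text{ arbitrary}]$ is isomorphic to $\VV$.
\end{lemma}

\begin{proof}
Let $(\uu_\tau)$ be the full product basis of $\VV$, with coordinate functionals $(\uu_\tau^*)$. Renorm $\VV$ so that it is $1$-unconditional. Let $\WW$ be the completion of the finitely supported arrays $c=(c_{\tau,i})_{\tau,\,i\in\NN}$ under the norm $\Vert\sum_\tau(\sum_i|c_{\tau,i}|^2)^{1/2}\uu_\tau\Vert$. Reindexing the variable $i$ shows that $\WW\simeq\WW\oplus\WW$ and $\WW\simeq\WW\oplus Z$.

Let $\uu_\tau=h\otimes\ee_j$ and let $I$ be the support of $h$. For each $i$ choose one of the given partitions $\PP\subseteq\AAA_j$, so fine that $I$ is a union of its members, and put
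\[
\vv_{\tau,i}=\sum_{J\in\PP,\,J\subseteq I}h_J\otimes\ee_j,\qquad
\vv_{\tau,i}^*=\frac1{|I|}\sum_{J\in\PP,\,J\subseteq I}h_J\otimes\ee_j^*.
\]
The mesh of the partitions tends to zero, so this can be done without using a partition twice for the same $j$. We obtain a biorthogonal system of disjoint blocks. By \eqref{eq:vector} and its dual version,
\begin{align*}
\norm{\sum c_{\tau,i}\vv_{\tau,i}}&\approx\Vert c\Vert_\WW,\\
\norm{\sum c_{\tau,i}\vv_{\tau,i}^*}&\approx\norm{\sum_\tau\sq{\sum_i|c_{\tau,i}|^2}\uu_\tau^*}=\Vert c\Vert_{\WW^*}.
\end{align*}
Thus $c\mapsto\sum c_{\tau,i}\vv_{\tau,i}$ is bounded from $\WW$ into $Z$, and $f\mapsto(\vv_{\tau,i}^*(f))$ is a bounded left inverse. Hence, for some space $Z_0$,
\[
Z\simeq\WW\oplus Z_0\simeq\WW\oplus\WW\oplus Z_0\simeq\WW\oplus Z\simeq\WW.
\]
The same argument applies with $\VV$ in place of $Z$, and so $Z\simeq\WW\simeq\VV$.
\end{proof}

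\begin{theorem}\label{thm:suff}
Let $\XX$ be a regular r.i.\ space and let $\AAA\subseteq\DD$ be long. Then $\XX$ has an unconditional basis $(\yy_I)_{I\in\AAA}$, equivalent to a normalized Haar subsystem, such that
\[
\norm{\sum_{I\in\FFF}\yy_I}_\XX\approx\norm{\sum_{I\in\FFF}\tilde h_I}_\XX,\quad \FFF\subseteq\AAA\text{ finite.}
\]
In particular, if $\HH_\AAA$ is democratic, then $\XX$ has a greedy basis.
\end{theorem}

\begin{proof}
List $\AAA$ as $(I_i)_{i=1}^\infty$ in order of non-increasing length, and put $\sigma_i=|I_1|+\dots+|I_i|$, $\sigma_0=0$. Since $\sigma_{i-1}$ is a multiple of $|I_i|$, the reduction $I_i'$ of $[\sigma_{i-1},\sigma_i)$ modulo $1$ is a dyadic interval of length $|I_i|$. The intervals of length $2^{-k}$ are consecutive in the list and there are at most $2^k$ of them, so the $I_i'$ are distinct. Since $\AAA$ is long, every positive integer is one of the $\sigma_i$. Hence $\{I_i'\colon i\in\NN\}$ splits into infinitely many finite partitions of $[0,1)$.

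By Lemma~\ref{lem:GG} there is an isomorphism $T$ from $[h_{I_i'}\colon i\in\NN]$ onto $\XX$. Put $\yy_{I_i}=T(\tilde h_{I_i'})$. The estimate follows from (R2) and Lemma~\ref{lem:position}.
\end{proof}

\section{Localization of unconditional bases}\label{sec:loc}
\noindent Throughout this section $(\xx_n)_{n=1}^\infty$ is a normalized unconditional basis of an r.i.\ space $\XX$, with coordinate functionals $(\xx_n^*)_{n=1}^\infty$ in $\XX'$. By (R1), $\XX$ is regular.

\begin{definition}
Let $c>0$ and let $E$ be a set of positive measure. We say that the index $n$ is \emph{$c$-localized on $E$} if
\[
|\xx_n|\ge\frac{c}{\varphi(|E|)}\quad\text{and}\quad|\xx_n^*|\ge\frac{c}{\varphi_*(|E|)}\quad\text{on }E.
\]
We denote by $N_j(c)$ the largest number of distinct indices that are $c$-localized on pairwise disjoint sets of measure $2^{-j}$.
\end{definition}

Note that if $n$ is $c$-localized on $E$, then it is $(c/2)$-localized on every $E'\subseteq E$ with $|E'|\ge|E|/2$. Our aim is to prove the following.

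\begin{theorem}\label{thm:loc}
Suppose that $\XX$ is not exceptional. Then there are $c>0$, $B\subseteq\NN$ and a long stratified family $(E_n)_{n\in B}$ such that each $n\in B$ is $c$-localized on $E_n$. Moreover, for finitely supported scalars,
\begin{equation}\label{eq:model}
\norm{\sum_{n\in B}c_n\xx_n}_\XX\approx\norm{\sq{\sum_{n\in B}|c_n|^2\frac{\chi_{E_n}}{\varphi(|E_n|)^2}}}_\XX.
\end{equation}
\end{theorem}

\subsection{Testing the basis against the Haar system}
Put $d_n=|\xx_n\xx_n^*|$, so that $1\le\int d_n\le\Vert\xx_n^*\Vert_{\XX'}$. For $I\in\DD$ and $2^{-k}\le|I|$ define
\[
a_n=\sq{\sum_{J\in\DD_k,\,J\subseteq I}|\langle h_J,\xx_n^*\rangle|^2},\qquad
b_n=\sq{\sum_{J\in\DD_k,\,J\subseteq I}|\langle\xx_n,h_J\rangle|^2},
\]
and $\omega_n=a_nb_n$. Since $\sum_n\langle h_J,\xx_n^*\rangle\langle\xx_n,h_J\rangle=|J|$, the Cauchy--Schwarz inequality gives $\sum_n\omega_n\ge|I|$. Fix a finite set $A(I,k)$ of indices with $\omega_n>0$ such that
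\begin{equation}\label{eq:mass}
\sum_{n\in A(I,k)}\omega_n\ge\frac{|I|}{2},
\end{equation}
and put
\[
U_{I,k}=\sq{\sum_{n\in A(I,k)}a_n^2|\xx_n|^2},\qquad V_{I,k}=\sq{\sum_{n\in A(I,k)}b_n^2|\xx_n^*|^2}.
\]

\begin{lemma}\label{lem:test}
\begin{itemize}
\item[(i)] Given finitely many $I_i\in\DD$, scalars $c_i$, and distinct integers $k_i$ with $2^{-k_i}\le|I_i|$,
\[
\norm{\sq{\sum_i|c_i|^2U_{I_i,k_i}^2}}_\XX\lesssim\norm{\sq{\sum_i|c_i|^2\chi_{I_i}}}_\XX.
\]
The same holds for the functions $V_{I_i,k_i}$ in $\XX'$.
\item[(ii)] If $\XX\not=L_2$, then for every $I\in\DD$,
\[
\lim_{k\to\infty}\sum_{n\in A(I,k)}\omega_n\Vert\xx_n\Vert_1\Vert\xx_n^*\Vert_1=0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $(\gamma_J)_{J\in\DD}$ be finitely supported. Put $f_\xi=\sum_J\xi_J\gamma_Jh_J$ and
\[
z_n=\sq{\sum_J|\gamma_J\langle h_J,\xx_n^*\rangle|^2}\lesssim\EE|\langle f_\xi,\xx_n^*\rangle|.
\]
By \eqref{eq:S1}, unconditionality and (R2), for every finite $A\subseteq\NN$,
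\begin{equation}\label{eq:double}
\begin{aligned}
\norm{\sq{\sum_{n\in A}z_n^2|\xx_n|^2}}_\XX
&\lesssim\EE\norm{\sum_{n\in A}|\langle f_\xi,\xx_n^*\rangle|\,\xx_n}_\XX\\
&\lesssim\EE\Vert f_\xi\Vert_\XX\lesssim\norm{\sq{\sum_J|\gamma_J|^2\chi_J}}_\XX.
\end{aligned}
\end{equation}
The symmetric estimate holds in $\XX'$. To get (i), let $\gamma_J=c_i$ if $J\in\DD_{k_i}$ and $J\subseteq I_i$, and $\gamma_J=0$ otherwise.

For (ii), put $\tau_J=\sum_n|\langle h_J,\xx_n^*\rangle|^2\Vert\xx_n\Vert_1^2$ and $P_k=\sum_{J\in\DD_k}\tau_J$. By Minkowski's inequality, $(\sum\Vert f_n\Vert_1^2)^{1/2}\le\Vert(\sum|f_n|^2)^{1/2}\Vert_1$. Therefore \eqref{eq:double} gives
\[
\sum_{J\in\DD_k}|\gamma_J|^2\tau_J\lesssim\Vert u\Vert_\XX^2,\qquad u=\sum_{J\in\DD_k}\gamma_J\chi_J.
\]
Averaging over all permutations of $(\gamma_J)_{J\in\DD_k}$ we obtain $P_k\Vert u\Vert_2^2\lesssim\Vert u\Vert_\XX^2$. Hence $(P_k)$ is bounded, and it tends to zero unless $\Vert u\Vert_2\lesssim\Vert u\Vert_\XX$ for all dyadic step functions $u$. Likewise,
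\[
Q_k=\sum_{J\in\DD_k}\sum_n|\langle\xx_n,h_J\rangle|^2\Vert\xx_n^*\Vert_1^2
\]
is bounded, and tends to zero unless $\Vert u\Vert_2\lesssim\Vert u\Vert_{\XX'}$ for all dyadic step functions $u$. By duality and density, the two inequalities together force $\XX=L_2$. So $P_kQ_k\to0$. The sum in (ii) is at most $(P_kQ_k)^{1/2}$.
\end{proof}

Notice that $\sum_{n\in A(I,k)}\omega_nd_n\le U_{I,k}V_{I,k}$ pointwise. By Lemma~\ref{lem:test}~(i) we can thus fix a constant $K\ge1$ that bounds, for all $n$, $I$ and $k$, each of
\[
\Vert\xx_n^*\Vert_{\XX'},\qquad\Vert U_{I,k}\Vert_\XX,\qquad\Vert V_{I,k}\Vert_{\XX'},\qquad\sum_{n\in A(I,k)}\omega_n.
\]

\subsection{Bases with few localized vectors}
The next result is the key step. If localized indices are scarce, we can reweight the coefficients so that a fixed part of each remaining function $d_n$ lies over one small set. We do so without increasing the square functions, provided these are computed on suitable parts of the supports.

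\begin{proposition}\label{prop:key}
Suppose that $\XX\not=L_2$ and that
\begin{equation}\label{eq:few}
\sum_{j=0}^\infty2^{-j}N_j(c)<\infty\quad\text{for every }c>0.
\end{equation}
Let $I\in\DD$ and $0<\varepsilon\le1$. For every large enough $k$ there are $A\subseteq A(I,k)$, numbers $\theta_n>0$ and sets $S_n$ for $n\in A$, a set $O$ with $|O|\le\varepsilon$, and non-negative functions $w$, $w'$ with $\Vert w\Vert_\XX\le\varepsilon$ and $\Vert w'\Vert_{\XX'}\le\varepsilon$, such that
\begin{itemize}
\item[(a)] $\sum_{n\in A}\theta_n\omega_n\ge|I|/8$;
\item[(b)] $\int_{S_n}d_n\ge1/6$ and $\int_Od_n\ge1/6$ for every $n\in A$;
\item[(c)] $(\sum_{n\in A}\theta_na_n^2|\xx_n|^2\chi_{S_n})^{1/2}\le2U_{I,k}+w$;
\item[(d)] $(\sum_{n\in A}\theta_nb_n^2|\xx_n^*|^2\chi_{S_n})^{1/2}\le2V_{I,k}+w'$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $R=4K/\varepsilon$ and $\delta=|I|/(64R^2)$. Two more parameters, $\kappa>0$ and $\Gamma>1$, will be fixed in Step~3 independently of $k$. All indices $n$ below belong to $A(I,k)$. By the weight of a set of indices we mean the sum of the corresponding $\omega_n$.

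\smallskip\noindent\emph{Step 1: four classes of indices.} Let
\[
\Omega=\{U_{I,k}\le R\}\cap\{V_{I,k}\le R\}.
\]
By Chebyshev's inequality $|\Omega^c|\le2K/R=\varepsilon/2$. Moreover,
\begin{equation}\label{eq:density}
\sum_n\omega_nd_n\le R^2\quad\text{on }\Omega.
\end{equation}
Let $H_n$ be the subset of $\Omega$ on which
\begin{equation}\label{eq:balanced}
\delta a_n|\xx_n|\le b_n|\xx_n^*|\quad\text{and}\quad\delta b_n|\xx_n^*|\le a_n|\xx_n|.
\end{equation}
Call $n$ \emph{escaping} if $\int_{\Omega^c}d_n\ge1/4$. Call it \emph{unbalanced} if it is not escaping and $\int_{\Omega\setminus H_n}d_n\ge1/4$. On $\Omega\setminus H_n$ we have $\omega_nd_n\le\delta(a_n^2|\xx_n|^2+b_n^2|\xx_n^*|^2)$. Summing and integrating, we see that the unbalanced indices have weight at most $8\delta R^2=|I|/8$.

Every other index satisfies $\int_{H_n}d_n\ge1/2$. We split $H_n$ into three sets $H_n^-$, $H_n^0$, $H_n^+$, over each of which $d_n$ has integral at least $1/6$, in such a way that for some numbers $t_n\le T_n$,
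\[
d_n\le t_n\text{ on }H_n^-,\qquad t_n\le d_n\le T_n\text{ on }H_n^0,\qquad d_n\ge T_n\text{ on }H_n^+.
\]
Note that $t_n\ge1/6$. We call such an index \emph{flat} if $T_n\le\Gamma t_n$, and \emph{spread} otherwise.

\smallskip\noindent\emph{Step 2: for fixed $\Gamma$, the weight of the flat indices tends to zero as $k\to\infty$.} Let $n$ be flat. By \eqref{eq:balanced}, on $H_n^0$ we have
\[
|\xx_n|\ge u:=(\delta t_nb_n/a_n)^{1/2},\qquad|\xx_n^*|\ge v:=(\delta t_na_n/b_n)^{1/2}.
\]
Hence the numbers $u\,\varphi(|H_n^0|)$ and $v\,\varphi_*(|H_n^0|)$ are at most $K$. Their product is $\delta t_n|H_n^0|\ge\delta/(6\Gamma)$, so both are at least $\delta/(6K\Gamma)$. Put $c=\delta/(12K\Gamma)$. Then $n$ is $c$-localized on a set $E_n\subseteq H_n^0$ of measure $2^{-j(n)}$ for some integer $j(n)\ge0$. Let $\sigma_j$ be the weight of the flat indices with $j(n)=j$. We bound $\sigma_j$ in two ways.

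First, $\Vert\xx_n\Vert_1\Vert\xx_n^*\Vert_1\ge c^22^{-j}$ whenever $j(n)=j$. By Lemma~\ref{lem:test}~(ii), $\sigma_j\to0$ as $k\to\infty$ for each $j$.

Second, among these indices select $n_1,\dots,n_N$ successively, for as long as possible, so that at least half of $E_{n_i}$ lies outside $\cup_{l<i}E_{n_l}$. The selected indices are $(c/2)$-localized on disjoint sets of measure $2^{-j-1}$, whence $N\le N_{j+1}(c/2)$. Let $D=\cup_{i\le N}E_{n_i}\subseteq\Omega$. Every flat $n$ with $j(n)=j$ satisfies $|E_n\cap D|\ge2^{-j-1}$, and $d_n\ge c^22^j$ on $E_n$. By \eqref{eq:density},
\[
\frac{c^2}{2}\sigma_j\le\int_D\sum_n\omega_nd_n\le R^2|D|\le R^2\,2^{-j}N_{j+1}(c/2).
\]
This bound does not depend on $k$, and it is summable in $j$ by \eqref{eq:few}. Dominated convergence gives $\sum_j\sigma_j\to0$.

In view of \eqref{eq:mass}, for $k$ large the escaping and the spread indices together have weight at least $|I|/4$. From now on we discard the other indices.

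\smallskip\noindent\emph{Step 3: random selection.} If $n$ is escaping put $S_n=\Omega^c$ and $\pi_n=1$. If $n$ is spread put
\[
S_n=H_n^-,\qquad\pi_n=\min\{1,\omega_nt_n/\kappa\}.
\]
Let $\theta_n$ be independent random variables, equal to $1/\pi_n$ with probability $\pi_n$ and to $0$ otherwise. Let $A=\{n\colon\theta_n>0\}$, and let $O$ be the union of $\Omega^c$ and the sets $H_n^+$ with $n\in A$ spread. Then (b) always holds.

The variable $\sum\theta_n\omega_n$ has mean at least $|I|/4$, and variance at most
\[
\sum_{\pi_n<1}\frac{\omega_n^2}{\pi_n}=\kappa\sum_{\pi_n<1}\frac{\omega_n}{t_n}\le6K\kappa.
\]
So (a) fails with probability at most $384K\kappa/|I|^2$.

Next consider the random function
\[
Y=\sum_{\pi_n<1}\theta_na_n^2|\xx_n|^2\chi_{S_n},
\]
and put $w=(Y-2\EE Y)_+^{1/2}$. The sum in (c) is at most $2U_{I,k}^2+w^2$, so (c) holds. If $\pi_n<1$, then \eqref{eq:balanced} gives $a_n^2|\xx_n|^2\le\omega_nd_n/\delta\le\omega_nt_n/\delta$ on $S_n$. Thus, at each point of $[0,1]$, $Y$ is a sum of independent variables with values in $[0,\eta]$, where $\eta=\kappa/\delta$. Since $e^x\le1+2x$ for $0\le x\le1$, we get
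\[
\EE\exp\bigl((Y-2\EE Y)/\eta\bigr)\le1.
\]
Let $r$ be as in (R3). Using $x_+^r\le r!\,e^x$ and Fubini's theorem,
\[
\EE\Vert w\Vert_\XX^{2r}\lesssim\EE\Vert w\Vert_{2r}^{2r}\le r!\,(\kappa/\delta)^r.
\]
We define $w'$ symmetrically, so that (d) holds and $\EE\Vert w'\Vert_{\XX'}^{2r}$ satisfies the same bound. None of these bounds involves $\Gamma$ or $k$. We fix $\kappa$ so small that each of the conditions (a), $\Vert w\Vert_\XX\le\varepsilon$ and $\Vert w'\Vert_{\XX'}\le\varepsilon$ fails with probability at most $1/5$.

Finally, if $n$ is spread, $|H_n^+|\le K/T_n\le K/(\Gamma t_n)$. Therefore
\[
\EE|O\setminus\Omega^c|\le\sum_{n\text{ spread}}\frac{\omega_nt_n}{\kappa}\,\frac{K}{\Gamma t_n}\le\frac{K^2}{\kappa\Gamma}.
\]
We fix $\Gamma$ so large that $|O\setminus\Omega^c|\le\varepsilon/2$ fails with probability at most $1/5$. For this $\Gamma$ and for $k$ as large as Step~2 requires, all four conditions hold simultaneously with positive probability.
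\end{proof}

\begin{proposition}\label{prop:exc}
If \eqref{eq:few} holds, then $\XX$ is exceptional.
\end{proposition}

\begin{proof}
We may assume that $\XX\not=L_2$. Enumerate the Haar system as $(g_i)_{i=0}^\infty$, with $|g_i|=\chi_{I_i}$. We apply Proposition~\ref{prop:key} recursively to $I_i$ and $\varepsilon_i$, with $k_0<k_1<\cdots$, and obtain $A_i$, $O_i$, $w_i$ and $w_i'$. At step $i$ we choose $\varepsilon_i\le2^{-i}|I_i|$ so small that
\[
\int_Dd_n\le\frac{2^{-i}}{12}\quad\text{whenever }|D|\le\varepsilon_i\text{ and }n\in A_0\cup\dots\cup A_{i-1}.
\]
By (b), the sets $A_i$ are pairwise disjoint. So, for $n\in A_i$, the symbols $a_n$, $b_n$, $\theta_n$ and $S_n$ can unambiguously refer to step $i$. The sets $O_i'=O_i\setminus\cup_{l>i}O_l$ are pairwise disjoint, and $\int_{O_i'}d_n\ge1/12$ for $n\in A_i$. Define
\[
F_i=\chi_{O_i'}\sq{\sum_{n\in A_i}\theta_na_n^2|\xx_n|^2},\qquad
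G_i=\chi_{O_i'}\sq{\sum_{n\in A_i}\theta_nb_n^2|\xx_n^*|^2}.
\]
By the Cauchy--Schwarz inequality and (a),
\begin{equation}\label{eq:pairing}
\int F_iG_i\ge\sum_{n\in A_i}\theta_n\omega_n\int_{O_i'}d_n\ge\frac{|I_i|}{96}.
\end{equation}

Let $f=\sum c_ig_i$ be a finite sum, and put $y_n=|c_i|\theta_n^{1/2}a_n$ for $n\in A_i$. We use in turn \eqref{eq:S1}, then (b) together with \eqref{eq:S2} for $f_n=y_n\xx_n\chi_{S_n}$, and then (c):
\begin{align*}
\norm{\sum_ic_iF_i}_\XX
&\lesssim\norm{\sum_ny_n\xx_n}_\XX
\lesssim\norm{\sq{\sum_ny_n^2|\xx_n|^2\chi_{S_n}}}_\XX\\
&\le2\norm{\sq{\sum_i|c_i|^2U_{I_i,k_i}^2}}_\XX+\sum_i|c_i|\varepsilon_i.
\end{align*}
By Lemma~\ref{lem:test}~(i) and (R2), the first term is $\lesssim\Vert f\Vert_\XX$. So is the second, because $|c_i||I_i|\le\Vert f\Vert_1$. The same argument works in $\XX'$. Hence
\begin{equation}\label{eq:upper}
\norm{\sum c_iF_i}_\XX\lesssim\norm{\sum c_ig_i}_\XX,\qquad
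\norm{\sum c_iG_i}_{\XX'}\lesssim\norm{\sum c_ig_i}_{\XX'}.
\end{equation}
Since $f$ is a dyadic step function, there is a finite sum $g=\sum\gamma_ig_i$ with $\Vert g\Vert_{\XX'}\le1$ and $\langle f,g\rangle=\Vert f\Vert_\XX$. By \eqref{eq:pairing} and \eqref{eq:upper},
\[
\Vert f\Vert_\XX\le\sum_i|c_i\gamma_i||I_i|
\le96\int\Bigl|\sum_ic_iF_i\Bigr|\Bigl|\sum_i\gamma_iG_i\Bigr|
\lesssim\norm{\sum_ic_iF_i}_\XX.
\]
Thus the Haar system is equivalent to the disjoint sequence $(F_i)_{i=0}^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
By Proposition~\ref{prop:exc} there is $c>0$ with $\sum_j2^{-j}N_j(c)=\infty$. For each $j$ choose a set $B_j$ of $N_j(c)$ indices that are $c$-localized on pairwise disjoint sets $E_{n,j}$ of measure $2^{-j}$. Let $B=\cup_jB_j$. For $n\in B$ put $E_n=E_{n,j}$, where $j$ is the least integer with $n\in B_j$. The family $(E_n)_{n\in B}$ is stratified, and it is long because
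\[
\sum_j2^{-j}N_j(c)=\sum_{n\in B}\ \sum_{j\colon n\in B_j}2^{-j}\le2\sum_{n\in B}|E_n|.
\]
The functions $u_n=\chi_{E_n}/\varphi(|E_n|)$ satisfy $|\xx_n|\ge cu_n$ and $\int u_n|\xx_n^*|\ge c$. The two inequalities in \eqref{eq:model} now follow from \eqref{eq:S1} and from \eqref{eq:S2} with $f_n=c_nu_n$.
\end{proof}

\section{Existence of greedy bases}\label{sec:main}
\noindent We can now compare an arbitrary unconditional basis with the Haar system.

\begin{theorem}\label{thm:compare}
Let $\BB=(\xx_n)$ be a semi-normalized unconditional basis of an r.i.\ space $\XX$ that is not exceptional. There are a long family $\AAA\subseteq\DD$ and a one-to-one map $I\mapsto n(I)$ from $\AAA$ into $\NN$ such that
\[
\norm{\sum_{I\in\FFF}\xx_{n(I)}}_\XX\approx\norm{\sum_{I\in\FFF}\tilde h_I}_\XX,\quad\FFF\subseteq\AAA\text{ finite.}
\]
Consequently, $\XX$ has a basis $\BB'$, equivalent to a normalized Haar subsystem, with $\mu_m[\BB']\approx\mu_m[\HH_\AAA]\lesssim\mu_m[\BB]$ for $m\in\NN$.
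\end{theorem}

\begin{proof}
We may assume that $\BB$ is normalized. Let $(E_n)_{n\in B}$ be given by Theorem~\ref{thm:loc}. At most $2^k$ of these sets have measure $2^{-k}$, so there are $\AAA\subseteq\DD$ and a bijection $I\mapsto n(I)$ from $\AAA$ onto $B$ with $|E_{n(I)}|=|I|$. The first assertion follows from \eqref{eq:model}, Lemma~\ref{lem:position} and (R2). The second follows from Theorem~\ref{thm:suff}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\XX$ be an r.i.\ space that is not exceptional. The following are equivalent.
\begin{itemize}
\item[(i)] $\XX$ has a greedy basis.
\item[(ii)] $\XX$ is regular, and there is $\AAA\subseteq\DD$ with $\sum_{I\in\AAA}|I|=\infty$ such that $\HH_\AAA$ is democratic.
\end{itemize}
The implication (ii) $\Rightarrow$ (i) holds for every r.i.\ space.
\end{theorem}

\begin{proof}
Combine (R1), Theorem~\ref{thm:compare} and Theorem~\ref{thm:suff}.
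\end{proof}

\section{Orlicz and Lorentz spaces}\label{sec:OL}
\noindent Let $M$ be a convex Orlicz function with $M(1)=1$, and let $L_M$ be the Orlicz space on $[0,1]$ with the Luxemburg norm. Its fundamental function is $\varphi(t)=1/M^{-1}(1/t)$. The space $L_M$ is separable and regular if and only if it is reflexive \cite[Section 2.b]{LT2}, so only reflexive Orlicz spaces can have a greedy basis. For these, redefining $M(t)=t$ on $[0,1]$, we can assume that $M(2t)\lesssim M(t)$ for all $t>0$. Then $\Vert f\Vert\approx1$ if and only if $\int M(|f|)\approx1$.

Let $0<q<\infty$, and let $\varphi$ be a positive measurable function on $(0,1]$ such that, for some $0<\alpha\le\beta<1$,
\begin{equation}\label{eq:indices}
\lambda^\beta\varphi(t)\lesssim\varphi(\lambda t)\lesssim\lambda^\alpha\varphi(t),\quad0<\lambda,t\le1.
\end{equation}
The \emph{Lorentz space} $\Lambda_q(\varphi)$ is defined by the quasi-norm
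\[
\Vert f\Vert=\Bigl(\int_0^1\bigl(\varphi(t)f^*(t)\bigr)^q\,\frac{dt}{t}\Bigr)^{1/q}.
\]
For $\varphi(t)=t^{1/p}$ we get $L_{p,q}$. If $q\ge1$, then $\Lambda_q(\varphi)$ is, after renorming, a regular r.i.\ space with fundamental function equivalent to $\varphi$; condition \eqref{eq:indices} expresses that its indices are nontrivial. We have $W(t):=\int_0^t\varphi(s)^q\,ds/s\approx\varphi(t)^q$. With the convention $\varphi(0)=0$, this and \eqref{eq:geom} give, for every $0<q<\infty$,
\begin{equation}\label{eq:Lorentz}
\norm{\max_ks_k\chi_{[0,m_k2^{-k})}}^q\approx\sum_k\Bigl(\frac{\varphi(m_k2^{-k})}{\varphi(2^{-k})}\Bigr)^q.
\end{equation}

Results like the next one go back to \cite{JMST,FJT}. We give a direct proof.

\begin{lemma}\label{lem:notexc}
Let $\XX$ be a reflexive Orlicz space, or a Lorentz space $\Lambda_q(\varphi)$ with $q\ge1$. If $\XX$ is exceptional, then $\XX=L_2$, and in the Lorentz case $q=2$.
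\end{lemma}

\begin{proof}
Let $T\colon\XX\to\XX$ be an isomorphic embedding that maps the Haar system to a disjoint sequence. Fix $k$, and put $f_{I,l}=T(s_k\chi_Ir_l)$ for $I\in\DD_k$ and $l\ge k$. These functions are disjointly supported. By (R2), with constants independent of $k$,
\begin{equation}\label{eq:array}
\norm{\sum_{I,l}c_{I,l}f_{I,l}}\approx\norm{\sum_I\sq{\sum_l|c_{I,l}|^2}s_k\chi_I}.
\end{equation}

Suppose $\XX=L_M$, and let $l$ run over a set of $2^k$ integers. By disjointness,
\[
\sum_I\int M\Bigl(2^{-k/2}\Bigl|\sum_lf_{I,l}\Bigr|\Bigr)=\sum_l\int M\Bigl(2^{-k/2}\Bigl|\sum_If_{I,l}\Bigr|\Bigr).
\]
By \eqref{eq:array}, each term on the left is $\approx1$. So some term on the right is $\lesssim1$ and some term is $\gtrsim1$. Since $\Vert\sum_If_{I,l}\Vert\approx s_k$ for every $l$, we get $M^{-1}(2^k)=s_k\approx2^{k/2}$. Hence $\XX=L_2$.

Suppose $\XX=\Lambda_q(\varphi)$. We claim that if $(g_l)$ is a bounded disjoint sequence, disjoint from $f$, then
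\begin{equation}\label{eq:BL}
\Vert f+g_l\Vert^q-\Vert g_l\Vert^q\to\Vert f\Vert^q.
\end{equation}
We argue as in the Brezis--Lieb lemma. If $\nu_f$ is the distribution function of $f$, then $\Vert f\Vert^q=\int_0^\infty W(\nu_f(\lambda))\,d(\lambda^q)$. Given $\eta>0$, \eqref{eq:indices} yields $C_\eta$ such that $W(x+y)-W(y)\le\eta W(y)+C_\eta W(x)$; consider separately the cases when $x/y$ is small and when it is not. Therefore
\[
\bigl(|W(\nu_f+\nu_{g_l})-W(\nu_{g_l})-W(\nu_f)|-\eta W(\nu_{g_l})\bigr)_+\le(C_\eta+1)W(\nu_f).
\]
The left side tends to zero pointwise, because the measure of the support of $g_l$ does. Integrating and letting $\eta\to0$ proves \eqref{eq:BL}.

By \eqref{eq:BL}, given $I_1,\dots,I_m$ in $\DD_k$, not necessarily distinct, there are $l_1<\dots<l_m$ with $\Vert\sum_if_{I_i,l_i}\Vert\approx m^{1/q}$. We compare with \eqref{eq:array}. Taking all the intervals equal gives $q=2$. Taking each interval of $\DD_k$ once gives $s_k\approx2^{k/2}$. Hence $\XX=L_2$.
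\end{proof}

\begin{theorem}\label{thm:Orlicz}
An Orlicz space $L_M$ on $[0,1]$ has a greedy basis if and only if it is reflexive and there are a positive sequence $\psi$ and integers $0\le N_k\le2^k$ such that $\sum_k2^{-k}N_k=\infty$ and
\begin{equation}\label{eq:Orlicz}
\frac{M^{-1}(2^k)}{M^{-1}(2^k/m)}\approx\psi(m),\qquad k\ge0,\ 1\le m\le N_k.
\end{equation}
\end{theorem}

\begin{proof}
The left side of \eqref{eq:Orlicz} is the norm of a sum of $m$ normalized Haar functions from $\DD_k$. If $L_M\not=L_2$, necessity follows from Lemma~\ref{lem:notexc} and Theorem~\ref{thm:main}, with $N_k=|\AAA\cap\DD_k|$. If $L_M=L_2$ we take $N_k=2^k$.

For sufficiency, round each nonzero $N_k$ down to a power of $2$. Among all $k$ that share a nonzero value keep the least one, and put $N_k=0$ for the others. The series still diverges, so we can assume that the nonzero $N_k$ are distinct powers of $2$. Since $(N_k)$ is unbounded, \eqref{eq:Orlicz} and (R3) give
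\begin{equation}\label{eq:psi}
\psi(m)\lesssim(m/n)^\alpha\psi(n),\quad m\le n.
\end{equation}
Pick $\AAA$ with $|\AAA\cap\DD_k|=N_k$. By Theorem~\ref{thm:suff} it suffices to show that $\HH_\AAA$ is democratic.

Let $\FFF\subseteq\AAA$ consist of $m\ge1$ intervals, $m_k$ of which belong to $\DD_k$ and have union $D_k$. Put $n=\lceil m/4\rceil$. We have $\Vert\sum_{I\in\FFF}\tilde h_I\Vert\approx\Vert F\Vert$, where $F=\max_ks_k\chi_{D_k}$. By \eqref{eq:geom} and the convexity of $M$,
\[
\int M\Bigl(\frac{F}{\psi(n)}\Bigr)\approx\sum_km_k2^{-k}M\Bigl(\frac{s_k}{\psi(n)}\Bigr).
\]
If $N_k\ge n$, then $s_k/\psi(n)\approx M^{-1}(2^k/n)$, and the $k$th term is $\approx m_k/n$. The levels with $N_k<n$ contain at most $2(n-1)<m/2$ intervals. Hence the terms with $N_k\ge n$ have sum $\approx1$. If $0<N_k<n$, then by \eqref{eq:psi} the $k$th term is
\[
\lesssim N_k2^{-k}\Bigl(\frac{N_k}{n}\Bigr)^\alpha M\Bigl(\frac{s_k}{\psi(N_k)}\Bigr)\approx\Bigl(\frac{N_k}{n}\Bigr)^\alpha,
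\]
and these terms have sum $\lesssim1$. Thus $\Vert F\Vert\approx\psi(\lceil m/4\rceil)$, which depends only on $m$.
\end{proof}

\begin{theorem}\label{thm:Lorentz}
Let $0<q<\infty$ and let $\varphi$ satisfy \eqref{eq:indices}. The space $\Lambda_q(\varphi)$ has a greedy basis if and only if there are integers $0\le N_k\le2^k$ such that $\sum_k2^{-k}N_k=\infty$ and
\begin{equation}\label{eq:Lcrit}
\varphi(m2^{-k})\approx m^{1/q}\varphi(2^{-k}),\qquad k\ge0,\ 1\le m\le N_k.
\end{equation}
This never happens if $q\le1$.
\end{theorem}

\begin{proof}
Divergence of the series forces $(N_k)$ to be unbounded. So \eqref{eq:Lcrit} is incompatible with \eqref{eq:indices} when $q\le1$.

Let $q\ge1$, let $\AAA\subseteq\DD$ be long, and put $N_k=|\AAA\cap\DD_k|$. By Lemma~\ref{lem:position} and \eqref{eq:Lorentz}, a sum of $m$ normalized Haar functions from $m$ different levels has norm $\approx m^{1/q}$. Hence \eqref{eq:Lcrit} is necessary for $\HH_\AAA$ to be democratic. By \eqref{eq:Lorentz} it is also sufficient. We conclude by Theorem~\ref{thm:main} and Lemma~\ref{lem:notexc}, the exceptional case $q=2$, $\varphi(t)\approx t^{1/2}$ being trivial.

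Let $q<1$, and assume that $(\xx_n)$ is a greedy basis of $\Lambda_q(\varphi)$. Following \cite{AABW}, we pass to the Banach envelope. This is $\Lambda_1(\varphi)$. Indeed, $\Lambda_q(\varphi)$ is continuously and densely contained in $\Lambda_1(\varphi)$. Moreover, the functions of modulus $\chi_E/\varphi(|E|)$ are bounded in $\Lambda_q(\varphi)$, and their closed convex hull contains a ball of $\Lambda_1(\varphi)$. By the universal property of the envelope, $(\xx_n)$ is a semi-normalized unconditional basis of $\Lambda_1(\varphi)$ (see the section on Banach envelopes in \cite{AABW}).

By Lemma~\ref{lem:notexc} and Theorem~\ref{thm:loc}, for infinitely many $k$ there are distinct indices $n_k$ such that $|\xx_{n_k}|\gtrsim s_k$ on a set of measure $2^{-k}$. Let $k$ run over $m$ of these integers. The quasi-norm of $\Lambda_q(\varphi)$ satisfies $\Vert f\Vert^q=\Vert\,|f|^q\Vert_{\Lambda_1(\varphi^q)}$, and $\Lambda_1(\varphi^q)$ is normable. Hence Khintchine's inequality and \eqref{eq:Lorentz} give
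\begin{align*}
\norm{\sum_k\xx_{n_k}}^q
&\gtrsim\norm{\EE\Bigl|\sum_k\xi_k\xx_{n_k}\Bigr|^q}_{\Lambda_1(\varphi^q)}
\gtrsim\norm{\max_k|\xx_{n_k}|}^q\\
&\gtrsim\norm{\max_ks_k\chi_{[0,2^{-k})}}^q\approx m.
\end{align*}
By democracy and unconditionality, the $m$th largest coefficient of any $f$ is $\lesssim m^{-1/q}\Vert f\Vert$. So the coefficient map is bounded into $\ell_1$, and it extends to the envelope. Thus $(\xx_n)$ is, in $\Lambda_1(\varphi)$, equivalent to the unit vector system of $\ell_1$. This is impossible, since the Rademacher functions span a copy of $\ell_2$ in $\Lambda_1(\varphi)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Logarithmic perturbations of $L_p$}
A \emph{logarithmic weight} will be a monotone function $\ell\colon[1,\infty)\to(0,\infty)$ with $\ell(t^2)\approx\ell(t)$. For such a weight, $\ell(\lambda t)/\ell(t)$ and its reciprocal are dominated by a power of $1+\log\lambda$ for $\lambda,t\ge1$. So, for $1<p<\infty$, the function $\varphi(t)=t^{1/p}\ell(1/t)$ satisfies \eqref{eq:indices}. We put $L_{p,q,\ell}=\Lambda_q(\varphi)$.

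The space $L_{p,p,\ell}$ is the Orlicz space with $M(t)\approx t^p\ell(t)^p$ for large $t$. Indeed, if $f\in L_1$ then $f^*(t)\le\Vert f\Vert_1/t$, so $\ell(f^*(t))$ is comparable to $\ell(1/t)$ wherever $f^*(t)\ge t^{-1/(2p)}$. The remaining $t$ contribute a finite amount to both defining integrals.

\begin{theorem}\label{thm:log}
Let $1<p<\infty$, $0<q<\infty$, and let $\ell$ be a logarithmic weight. Then $L_{p,q,\ell}$ has a greedy basis if and only if $q=p$ and the sequence $(\ell(2^k)/\ell(k))_{k=1}^\infty$ tends neither to $0$ nor to $\infty$.
\end{theorem}

\begin{proof}
Condition \eqref{eq:Lcrit} reads
\[
\ell(2^k/m)\approx m^{1/q-1/p}\,\ell(2^k),\quad1\le m\le N_k.
\]
Assume that it holds with $\sum_k2^{-k}N_k=\infty$. Since $(N_k)$ is unbounded, $q=p$. Moreover $2^k/N_k\le k^2\le2^k$ for infinitely many $k$. For these $k$, monotonicity gives $\ell(2^k)\approx\ell(k^2)\approx\ell(k)$.

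Conversely, the ratios $\ell(2^k)/\ell(k)$ all lie on the same side of $1$. So the hypothesis yields integers $k_i$ with $k_{i+1}>2k_i$ and $\ell(2^{k_i})\approx\ell(k_i)$. Put $N_k=\lfloor2^k/k_i\rfloor$ if $k_i/2<k\le k_i$, and $N_k=0$ otherwise. The $i$th block contributes at least $1/2-o(1)$ to $\sum_k2^{-k}N_k$. If $k$ is in that block and $1\le m\le N_k$, then $2^k/m$ and $2^k$ lie in $[k_i,2^{k_i}]$, so \eqref{eq:Lcrit} holds.
\end{proof}

Let $\log^*t$ be the number of times that $\log_2$ must be applied to $t$ to reach a number not exceeding $1$. Then $\log^*(2^k)=1+\log^*k$, and we obtain the following.

\begin{corollary}
Let $1<p<\infty$ and $a\not=0$.
\begin{itemize}
\item[(i)] $L_{p,q}$, $0<q<\infty$, has a greedy basis if and only if $q=p$.
\item[(ii)] If $M(t)\approx t^p(\log\cdots\log t)^a$ for large $t$, with any fixed positive number of logarithms, then $L_M$ has no greedy basis.
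\item[(iii)] If $M(t)\approx t^p(\log^*t)^a$ for large $t$, then $L_M$ has a greedy basis.
\end{itemize}
\end{corollary}

The spaces in (iii) are not isomorphic to $L_p$, because $L_p$ has a unique r.i.\ structure on $[0,1]$ (see \cite{JMST} or \cite[Section 2.e]{LT2}).

When there is no greedy basis, Theorem~\ref{thm:compare} determines how close to greedy an unconditional basis can be. In $L_{p,q}$ the Haar system turns out to be optimal, while in the Zygmund spaces it is not.

\begin{corollary}
Let $1<p<\infty$.
\begin{itemize}
\item[(i)] If $1\le q<\infty$, every semi-normalized unconditional basis $\BB$ of $L_{p,q}$ satisfies $\mu_m[\BB]\gtrsim m^{|1/p-1/q|}$ for $m\in\NN$. The normalized Haar system attains this order.
\item[(ii)] Let $\ell(t)=(1+\log t)^a$, $a\not=0$, and $\rho_m=(\log m/\log\log m)^{|a|}$ for $m\ge16$. Every semi-normalized unconditional basis $\BB$ of $L_{p,p,\ell}$ satisfies $\limsup_m\mu_m[\BB]/\rho_m>0$, and there is one with $\mu_m[\BB]\lesssim\rho_m$. For the normalized Haar system, $\mu_m\approx(\log m)^{|a|}$.
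\end{itemize}
\end{corollary}

\begin{proof}
We may assume that $q\not=p$ in (i). By Theorems~\ref{thm:compare} and \ref{thm:suff} we need only consider $\HH_\AAA$ with $\AAA$ long. Put $N_k=|\AAA\cap\DD_k|$.

In (i), the right side of \eqref{eq:Lorentz} is $\sum_km_k^{q/p}$. If $\sum_km_k=m$, this lies between $m$ and $m^{q/p}$, and both values are attained within $\AAA$.

In (ii), it is $\sum_km_kz_k^{ap}$, where
\[
z_k=\frac{1+\log(2^k/m_k)}{1+\log2^k}\le1.
\]
Taking $m$ intervals of different lengths gives the value $m$. For infinitely many $k$ we can take $m=\lceil2^k/k^2\rceil$ intervals from $\AAA\cap\DD_k$, and then $z_k\approx\log\log m/\log m$. This proves the lower bound.

For the upper bound let $N_k=\lfloor2^k/k\rfloor$, $k\ge1$, and $1\le m_k\le\min\{m,N_k\}$. If $2^k\ge m^2$, then $z_k\ge1/2$. Otherwise $z_k\gtrsim(1+\log k)/k\gtrsim\log\log m/\log m$. For the full Haar system the same computation gives $z_k\gtrsim1/\log m$, and complete levels attain this order.
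\end{proof}

\subsection{Orlicz spaces with prescribed indices}
\begin{example}
Let $1<p<q<\infty$. We build an Orlicz space with a greedy basis whose Boyd indices are $p$ and $q$. Define words in the letters $x=1/p$ and $y=1/q$ by concatenation:
\[
W_1=x,\qquad W_{n+1}=W_n\underbrace{x\cdots x}_{n}\underbrace{y\cdots y}_{n}W_n.
\]
They are the prefixes of an infinite word $w_1w_2\cdots$. Put $t_k=2^{w_1+\dots+w_k}$, $t_0=1$. Let $M_0(t_k)=2^k$, let $M_0$ be a multiple of a power on each $[t_k,t_{k+1}]$, and let $M_0(t)=t$ on $[0,1]$. Then $M(t)=\int_0^tM_0(s)\,ds/s$ is convex and equivalent to $M_0$. The exponents of $M_0$ on $[1,\infty)$ are $p$ and $q$, and each occurs on arbitrarily long runs. Hence the indices of $L_M$ are $p$ and $q$.

Let $k_n$ be the length of $W_n$. Since $W_n$ is also a suffix of $W_{n+1}$, the ratio $t_{k_n}/t_{k_n-i}$ does not depend on $n$ as long as $i\le k_n$. Thus \eqref{eq:Orlicz} holds with $N_k=2^k$ if $k=k_n$ for some $n$, and $N_k=0$ otherwise.
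\end{example}

\subsection{The exceptional spaces must be excluded}
Pe{\l}czy\'nski's universal space $\UU$ contains a complemented copy of every Banach space with an unconditional basis. It is, up to isomorphism, the only space with an unconditional basis that does so, and it has a symmetric basis \cite[Sections 2.d and 3.b]{LT1}. Function spaces isomorphic to $\UU$ appear in \cite{JMST}. The following version of that construction suits our purpose.

\begin{example}\label{ex:U}
Regard $\UU$ as a $1$-symmetric sequence space, let $1<p<\infty$, and define $\XX$ by
\[
\Vert f\Vert_\XX=\bigl\Vert(2^{-k/p}f^*(2^{-k}))_{k=1}^\infty\bigr\Vert_\UU.
\]
Shifts are contractive on $\UU$, so convolutions with summable sequences are bounded. It follows that replacing $f^*(t)$ with $t^{-1}\int_0^tf^*$ gives an equivalent r.i.\ norm, that both Boyd indices equal $p$, and that
\[
\norm{\sum_kc_k2^{k/p}\chi_{[2^{-k},2^{1-k})}}_\XX\approx\Vert(c_k)\Vert_\UU.
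\]
This copy of $\UU$ is the range of a conditional expectation. As $\XX$ has an unconditional basis, $\XX\simeq\UU$, and so $\XX$ has a greedy basis.

Suppose that $\HH_\AAA$ is democratic for some long $\AAA$. Given powers of two $m_1,\dots,m_n$, choose $m_i$ intervals from $\AAA\cap\DD_{k_i}$, with the $k_i$ distinct and the numbers $m_i2^{-k_i}$ distinct and at most $1/2$. By Lemma~\ref{lem:position} and the last display, the corresponding sum has norm $\approx\Vert(m_i^{1/p})\Vert_\UU$. Comparing with $\sum_im_i$ intervals of a single level gives $\Vert(m_i^{1/p})\Vert_\UU\approx(\sum_im_i)^{1/p}$. Then $\UU=\ell_p$, which is absurd. So the conclusion of Theorem~\ref{thm:main} fails for $\XX$.
\end{example}

\subsection{Greedy bases in mixed-norm and Hardy spaces}\label{sec:mixed}
The method of Section~\ref{sec:long} also applies to spaces that are not rearrangement invariant. The first result should be compared with the absence of greedy bases in $\ell_p(\ell_q)$ for $p\not=q$ \cite{Sch,AABW}.

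\begin{theorem}\label{thm:mixed}
Let $1<p<\infty$ and let $\YY$ be a UMD space with an unconditional basis. Then $L_p(\YY)$ has a greedy basis with fundamental function equivalent to $(m^{1/p})_{m=1}^\infty$. In particular, $L_p(L_q)$ has a greedy basis for all $1<p,q<\infty$.
\end{theorem}

\begin{proof}
Renorm $\YY$ so that its basis $(\ee_j)$ is normalized and $1$-unconditional. Choose a map $k\mapsto j(k)$ that takes each value $j$ infinitely often, and put $\yy_I=|I|^{-1/p}h_I\otimes\ee_{j(k)}$ for $I\in\DD_k$. By Lemma~\ref{lem:GG}, $(\yy_I)_{I\in\DD}$ is an unconditional basis of a space isomorphic to $L_p(\YY)$.

Let $\FFF\subseteq\DD$ be finite and apply \eqref{eq:vector} to $\sum_{I\in\FFF}\yy_I$. At each point $t$, the $\YY$-norm of the function on the right lies between the maximum and the sum of the numbers $|I|^{-1/p}$ with $t\in I\in\FFF$. These are distinct terms of a geometric progression. Hence
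\[
\norm{\sum_{I\in\FFF}\yy_I}^p\approx\int\sum_{I\in\FFF}\frac{\chi_I}{|I|}=|\FFF|.\qedhere
\]
\end{proof}

For a dyadic box $R=I_1\times\dots\times I_d$ put $h_R=h_{I_1}\otimes\dots\otimes h_{I_d}$. The dyadic product Hardy space $H_1(\delta^d)$ is the completion of the span of these functions under the norm $\Vert\sum c_Rh_R\Vert=\int(\sum|c_R|^2\chi_R)^{1/2}$. With complex scalars it is isomorphic to $H_1$ of the polydisc (see \cite{Bo,Mu}). For $d\ge2$ its canonical basis is not democratic. For $0<p<1$ the corresponding space has a unique unconditional basis up to permutation \cite{Wo1997}, and so it has no greedy basis. The case $p=1$ is different.

\begin{theorem}
For every $d\in\NN$ the space $H=H_1(\delta^d)$ has a greedy basis.
\end{theorem}

\begin{proof}
For $1\le i\le d$ let $K_i$ be the set of non-negative integers whose nonzero binary digits occupy positions congruent to $i$ modulo $d$. Each $K_i$ is infinite, and the map $(k_1,\dots,k_d)\mapsto k_1+\dots+k_d$ is one-to-one on $K_1\times\dots\times K_d$. Let $\mathcal R$ be the set of boxes whose $i$th side has length $2^{-k}$ with $k\in K_i$, for every $i$. Two boxes of $\mathcal R$ with the same volume have the same shape, so they are equal or disjoint. Therefore, for $\FFF\subseteq\mathcal R$ finite,
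\[
\norm{\sum_{R\in\FFF}\frac{h_R}{|R|}}\approx\int\sum_{R\in\FFF}\frac{\chi_R}{|R|}=|\FFF|.
\]
Thus the complemented subspace $Z=[h_R\colon R\in\mathcal R]$ of $H$ has a greedy basis. It remains to see that $Z\simeq H$.

For a multi-index $k$ let $\Delta_k$ be the projection onto the span of the $h_R$ with side lengths $2^{-k_1},\dots,2^{-k_d}$, so that $\Vert f\Vert=\int(\sum_k|\Delta_kf|^2)^{1/2}$. Equivalently, $\Delta_k$ retains the Walsh products whose last Rademacher factor in the $i$th variable is $r_{k_i}$ for every $i$. Let $P$ be the conditional expectation with respect to the functions $r_l(t_i)$, $l\in K_i$, $1\le i\le d$. It is diagonal in the Walsh system, so it commutes with each $\Delta_k$. Hence it is a contractive projection on $H$, with range contained in $Z$. Relabeling the elements of each $K_i$ in increasing order gives an isometry from $P(H)$ onto $H$.

Finally, the boxes whose first side is contained in one of the intervals $[2^{-n},2^{1-n})$, $n\in\NN$, span a complemented copy of $\ell_1(H)$ in $H$. So $H\simeq\ell_1(H)$, and Pe{\l}czy\'nski's decomposition method gives $Z\simeq H$.
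\end{proof}

\section{Open problems}

\begin{problem}
Theorem~\ref{thm:main} gives only a sufficient condition for exceptional spaces, and by Example~\ref{ex:U} it is not necessary. Does every regular exceptional r.i.\ space have a greedy basis?
\end{problem}

\begin{problem}
The proof of Proposition~\ref{prop:key} uses that the measure is finite. Which Orlicz spaces over $\mathbb{R}^d$ have a greedy basis?
\end{problem}

\end{document}
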